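\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\nb}{\overline\nabla}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Positive mass with a noncompact boundary]{A short proof of the spacetime positive mass theorems for initial data sets with noncompact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the positive mass theorem of Almaraz, de Lima and Mari for asymptotically flat spin initial data sets with a noncompact boundary, including its rigidity part. The inequality is obtained without solving the Dirac-Witten equation. A light-like energy-momentum is excluded by an integration by parts on flat cylinders, under weaker hypotheses than the original ones. The spinorial argument also covers the asymptotically hyperbolic case.
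\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The positive mass theorem asserts that an isolated gravitational system obeying the dominant energy condition (DEC) has energy $E$ and momentum $P$ with $E\ge|P|$. On spin manifolds this is due to Witten \cite{Wi,PT}, and an anti-de Sitter version appears in \cite{Ma}. Time-symmetric data with a noncompact boundary were treated in \cite{ABdL,AdL}. Almaraz, de Lima and Mari \cite{AdLM} then found the boundary DECs suited to general data and proved the corresponding theorems. Their asymptotically flat inequality was later extended in \cite{Ch,Li}, again by solving a boundary value problem for the Dirac-Witten operator.

In the asymptotically flat case, the proof in \cite{AdLM} has two long steps. The first constructs a harmonic spinor, using weighted spaces, a conformal change of metric and a trace theorem for noncompact boundaries. The second shows that $E=|P|$ implies $E=0$. There the boundary is shown to be totally geodesic, the data are doubled, the regularity of the double is checked, and the theorem of Huang and Lee \cite{HL} is applied. That theorem and its alternatives are themselves substantial. They rest on asymptotic expansions of Killing initial data \cite{BC,CM,HL}, on variational arguments \cite{HL,HL2}, or on a foliation by flat hypersurfaces, which in general dimension leads to a pp-wave spacetime \cite{HZ1,HZ2}.

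The aim of this paper is to remove both steps. For the first, we only need that compactly supported spinors have dense image in $L^2$ under the Dirac-Witten operator. Witten's identity is then applied to spinors which are exactly constant near infinity, so neither weighted spaces nor global trace estimates occur. For the second, we compute the momentum on a cylinder whose axis is parallel to $P$ and whose radius is much larger than its height. If $E=|P|$, the integrand on the two caps is a tangential divergence up to negligible terms. The whole flux therefore moves to the lateral face, where it tends to zero. This is Proposition \ref{cyl}, our main new point. Finally, the embedding into Minkowski space is read off from the parallel spinors, with no Killing development. No positive mass or rigidity theorem is quoted.

Several ingredients are borrowed. The boundary conditions and the identities in Lemmas \ref{ident} and \ref{flux} are those of \cite{Wi,ABdL,AdLM}, and we reprove them. Proposition \ref{dense} combines the mollification of \cite{F,LP} with a cut-off argument as in \cite{BaC,AdLM}. The properties of the lapse-shift pair of a parallel spinor, and the idea of integrating over large spheres in hyperplanes orthogonal to $P$, go back to \cite{BC,CM}; see also \cite[Appendix A]{HL}. The use of a second time direction in the hyperbolic case follows \cite{CLZ,HPZ}.

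The results are stated in Section \ref{state}. Section \ref{mom} contains the cylinder argument and Section \ref{spin} the facts on spinors. The main result, Theorem \ref{main}, is proved in Section \ref{flat}. Section \ref{hyp} gives the changes needed for its hyperbolic companion.

\section{Statement of results}\label{state}

An initial data set $(M,g,h,\Sigma)$ consists of a connected Riemannian manifold $(M,g)$ of dimension $n\ge3$, with possibly disconnected boundary $\Sigma$, and a symmetric $2$-tensor $h$, all smooth. Let $\nu$ be the inward unit normal to $\Sigma$ and $H=-\dv_\Sigma\nu$ the mean curvature, and put
\[
\pi=h-(\tr h)g,\qquad \rho=\tfrac12\big(R_g-|h|^2+(\tr h)^2\big),\qquad J=\dv\pi .
\]
Repeated indices are summed, with $1\le i,j,k,l\le n$ and $1\le A\le n-1$. We identify vectors with $1$-forms. We write $\R^n_+$ and $\mathbb L^{n,1}_+$ for the halves $\{x_n\ge0\}$ of Euclidean and Minkowski space.

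\begin{definition}
The data are \emph{asymptotically flat} of order $\tau>(n-2)/2$ if the complement of a compact set, called the end, is identified with $\{x\in\R^n_+: r=|x|>r_0\}$ in such a way that $f=g-\delta$ and $h$ satisfy
\[
|f|+r|\partial f|+r^2|\partial^2f|+r|h|+r^2|\partial h|=O(r^{-\tau}),
\]
and if $\rho,J$ are integrable on $M$ and $H,\pi(\nu,\cdot)|_{T\Sigma}$ are integrable on $\Sigma$. Their \emph{energy} and \emph{momentum} are
\begin{align*}
E&=\lim_{r\to\infty}\Big[\int_{S^{n-1}_{r,+}}(\partial_jf_{ij}-\partial_if_{jj})\mu_i+\int_{S^{n-2}_r}f_{nA}\mu_A\Big],\\
P_A&=\lim_{r\to\infty}2\int_{S^{n-1}_{r,+}}\pi_{Aj}\mu_j,
\end{align*}
where $S^{n-1}_{r,+}$ is the coordinate hemisphere, $S^{n-2}_r$ is its boundary and $\mu=x/r$.
\end{definition}

\begin{theorem}\label{main}
Let $(M,g,h,\Sigma)$ be asymptotically flat of order $\tau$, with $M$ spin. Assume the DECs
\[
\rho\ge|J|\ \text{ on }M,\qquad H\ge\big|\pi(\nu,\cdot)|_{T\Sigma}\big|\ \text{ on }\Sigma .
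\]
\begin{enumerate}
\item[(a)] We have $E\ge|P|$.
\item[(b)] If $E=|P|$ and $\tau>n-3$, then $E=|P|=0$.
\item[(c)] If $E=0$, then $(M,g)$ embeds isometrically in $\mathbb L^{n,1}_+$ with second fundamental form $h$. The boundary $\Sigma$ is totally geodesic in $M$ and lies in $\partial\mathbb L^{n,1}_+$, which $M$ meets orthogonally, and $h(\nu,\cdot)$ vanishes on $T\Sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.6]{AdLM}. Rigidity is stated there under weighted H\"older conditions on $g,h,\rho,J$, with an exponent $\alpha\in(0,1)$ such that $\tau+\alpha>n-2$. We only use the consequence $\tau>n-3$, which is automatic for $n\le4$. See also Remark \ref{holder}.
\end{remark}

We turn to negative cosmological constant. Let $\mathbb H^n_+=\{|z|<1,\ z_n\ge0\}$ with the metric $b=4(1-|z|^2)^{-2}\delta$, and set
\[
r=\frac{2|z|}{1-|z|^2},\qquad V_{(0)}=\frac{1+|z|^2}{1-|z|^2},\qquad V_{(i)}=\frac{2z_i}{1-|z|^2}.
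\]
The model spacetime ${\rm AdS}^{n,1}_+$ is $\R\times\mathbb H^n_+$ with the metric $-V_{(0)}^2dt^2+b$. Let $\mathcal N$ be the Lorentzian vector space with orthonormal basis $V_{(0)},\dots,V_{(n-1)}$, where $V_{(0)}$ is future timelike. The Killing fields of $b$ normal to $\partial\mathbb H^n_+$ are
\[
W_V=V\nabla^bV_{(n)}-V_{(n)}\nabla^bV,\qquad V\in\mathcal N,
\]
and $W_V=V\nu_b$ on $\partial\mathbb H^n_+$, where $\nu_b$ is the inward unit normal.

\begin{definition}
The data are \emph{asymptotically hyperbolic} if the complement of a compact set is identified with $\{r>r_0\}\subset\mathbb H^n_+$ in such a way that $f=g-b$ with two $b$-derivatives, and $h$ with one, are $O(r^{-\kappa})$ for some $\kappa>n/2$, and if $\rho+\frac{n(n-1)}2$, $J$ on $M$ and $H$, $\pi(\nu,\nu)$ on $\Sigma$ are integrable with weight $r$. For $V,V'\in\mathcal N$ and $W=W_{V'}$, the \emph{energy-momentum} is
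\[
\m(V,W)=\lim_{r\to\infty}\Big[\int_{S^{n-1}_{r,+}}\big(\mathbb U(\mu)+2\pi(W,\mu)\big)+\int_{S^{n-2}_r}Vf(\nu_b,\mu)\Big].
\]
Here $\mathbb U=V(\dv_bf-d\tr_bf)-f(\nabla^bV,\cdot)+(\tr_bf)\,dV$, and the outward unit normal $\mu$ and the measures refer to $b$.
\end{definition}

\begin{theorem}\label{mainhyp}
Let $(M,g,h,\Sigma)$ be asymptotically hyperbolic, with $M$ spin. Assume that $\rho+\frac{n(n-1)}2\ge|J|$ on $M$ and $H\ge|\pi(\nu,\nu)|$ on $\Sigma$. Then $\m(V,\pm W_V)\ge0$ for every future causal $V\in\mathcal N$. If $\m=0$, then $(M,g)$ embeds isometrically in ${\rm AdS}^{n,1}_+$ with second fundamental form $h$. In that case $\Sigma$ lies in $\partial{\rm AdS}^{n,1}_+$ and is totally geodesic both in $M$ and in the spacetime.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.15]{AdLM} this is phrased through a quadratic map $\mathcal K$, which sends Killing spinors with a chirality boundary condition to pairs $(V,\pm W_V)$ with $V$ future causal. The inequality above says that $\m\circ\mathcal K\ge0$, and $\m\circ\mathcal K=0$ amounts to $\m=0$.

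That statement also lists $h(\nu,\cdot)|_{T\Sigma}=0$ among the consequences of $\m=0$. We omit this clause because it can fail. Take the graph $t=V_{(n)}w$ in ${\rm AdS}^{n,1}_+$, with $w$ small and compactly supported. These data are vacuum and have $\m=0$. Their boundary is totally geodesic in the spacetime, so $H=\pi(\nu,\nu)=0$. But $h(\nu,\cdot)|_{T\Sigma}=d\beta$, where the boost angle $\beta$ is given by $\tanh\beta=V_{(0)}w$ and need not be constant.
\end{remark}

\section{The momentum on flat cylinders}\label{mom}

Until Section \ref{hyp} the data are asymptotically flat. The next result concerns only the end and involves no spinors.

\begin{proposition}\label{cyl}
Let $\tau>n-3$. Suppose that for large $r$ there is a vector field $W=\partial_1+O(r^{-\tau})$, with $\partial W=O(r^{-\tau-1})$ and tangent to $\Sigma$, such that
\begin{enumerate}
\item[(i)] the $1$-form $h(W,\cdot)$ is closed;
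\item[(ii)] $J$ and $\pi(\nu,\cdot)|_{T\Sigma}$ are pointwise multiples of $W$.
\end{enumerate}
Then $P_1=0$.
\end{proposition}

\begin{proof}
Write $x=(t,y)$ with $y=(x_2,\dots,x_n)$, and let $2\le a,b,c\le n$. Let $D_R=\{|y|\le R,\ x_n\ge0\}$ and let $\Gamma_R$ be the curved part of $\partial D_R$. All integrals are Euclidean.

Put $Y_j=h_{1j}-h_{kk}\delta_{1j}=\pi_{1j}+O(r^{-2\tau-1})$. Since $2\tau>n-2$, the function $\partial_jY_j=J_1+O(r^{-2\tau-2})$ is integrable on the end, and $Y_n=\pi(\nu,\partial_1)+O(r^{-2\tau-1})$ is integrable on its boundary. The divergence theorem between $S^{n-1}_{L,+}$ and the half-cylinder $[-L,L]\times D_R$ gives
\begin{equation}\label{P1}
\tfrac12P_1=\int_{D_R}\big(Y_1(L,y)-Y_1(-L,y)\big)+\int_{-L}^L\int_{\Gamma_R}Y_a\frac{x_a}R+o(1),
\end{equation}
where $o(1)\to0$ as $L\to\infty$, uniformly in $R\ge L$.

Now let $\sigma_{ab}=h_{ab}-h_{cc}\delta_{ab}$, whose trace is $(n-2)Y_1$. We have
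\[
J_b=(\partial_1h_{1b}-\partial_bh_{11})+\partial_a\sigma_{ab}+O(r^{-2\tau-2}).
\]
The bracket is $O(r^{-2\tau-2})$ by (i). So is $J_b$, by (ii) and because $J=O(r^{-\tau-2})$. Hence $\partial_a\sigma_{ab}=O(r^{-2\tau-2})$. In the same way, (ii) gives $h_{nb}=O(r^{-2\tau-1})$ on $\Sigma$ for $b<n$. Thus $Z_a=\sigma_{ab}x_b/(n-2)$ satisfies
\[
\partial_aZ_a=Y_1+O(r^{-2\tau-1}),\qquad Z_n=O(r^{-2\tau})\ \text{ on }\{x_n=0\}.
\]
Integrating over $\{t\}\times D_R$, and using $2\tau>n-2$ again, we get
\[
\int_{D_R}Y_1(t,y)=\int_{\Gamma_R}Z_a(t,y)\frac{x_a}R+O(|t|^{n-2-2\tau})
\]
for large $|t|$, uniformly in $R$. With $t=\pm L$, this turns \eqref{P1} into
\begin{equation}\label{lateral}
\tfrac12P_1=\int_{-L}^Lq_R(t)\,dt+o(1),\qquad q_R(t)=\int_{\Gamma_R}(Y_a+\partial_1Z_a)\frac{x_a}R .
\end{equation}
The last integrand is $O(R^{-\tau-1})$, so $q_R=O(R^{n-3-\tau})$. Letting first $R\to\infty$ and then $L\to\infty$, we find $P_1=0$.
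\end{proof}

\begin{remark}\label{holder}
Suppose that $h\in C^{1,\alpha}_{-\tau-1}$, so that
\[
|\partial h(x)-\partial h(x')|\le C|x-x'|^\alpha|x|^{-\tau-2-\alpha}\quad\text{for }|x-x'|\le|x|/2 .
\]
Then $\tau+\alpha>n-3$ suffices in Proposition \ref{cyl}, and hence in Theorem \ref{main}(b). Indeed, the same computation on $[L,3L]\times D_R$, which lies in the end, gives $\int_L^{3L}q_R=o(1)$. Subtract this from \eqref{lateral} and use $q_R(t)-q_R(t+2L)=O(L^\alpha R^{n-3-\tau-\alpha})$ for $R\ge4L$. For data without boundary, this threshold was found and shown to be optimal in \cite{HZ2}.
\end{remark}

\section{Spinors and the range of the Dirac-Witten operator}\label{spin}

We now assume the hypotheses of Theorem \ref{main}. Let $\mathbb S$ be the sum of two copies of the complex spinor bundle, with its Hermitian metric and Levi-Civita connection $\nabla$. Set $X(\psi_1,\psi_2)=(X\cdot\psi_1,-X\cdot\psi_2)$ for $X\in TM$, and $e_0(\psi_1,\psi_2)=(\psi_2,\psi_1)$. Thus $X$ is skew-Hermitian with $X^2=-|X|^2$, and $e_0$ is a parallel Hermitian involution anticommuting with $X$. In an orthonormal frame $\{e_i\}$, with $e_n=\nu$ on $\Sigma$, define
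\[
\nb_i=\nabla_i-\tfrac12h_{ij}e_0e_j,\qquad \mathcal D=e_i\nabla_i,\qquad \Db=e_i\nb_i=\mathcal D-\tfrac12(\tr h)e_0 .
\]
From now on, \emph{parallel} refers to $\nb$. Since $|h|=O(r^{-\tau-1})$, parallel transport along coordinate rays in the end is uniformly bounded in both directions. We write $(\,,)$ and $\|\cdot\|$ for the $L^2$ product and norm. For compactly supported spinors, Green's formula reads
\begin{equation}\label{green}
(\Db\xi,\eta)-(\xi,\Db\eta)=-\int_\Sigma\langle\nu\xi,\eta\rangle .
\end{equation}

\begin{definition}
Let $Q={\rm i}\nu$, a Hermitian involution of $\mathbb S|_\Sigma$. A smooth spinor $\psi$ is \emph{admissible}, with sign $\lambda=\pm1$, if $Q\psi=\lambda\psi$ on $\Sigma$. The space of those with compact support is denoted by $\mathcal A_\lambda$.
\end{definition}

This is the MIT bag condition. We shall often use that $\langle B\psi,\psi\rangle=0$ on $\Sigma$ whenever $\psi$ is admissible and $B$ anticommutes with $Q$. To a spinor $\psi$ we attach
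\[
V=|\psi|^2,\qquad W_i=\langle e_0e_i\psi,\psi\rangle,\qquad
N_i=\re\langle\nb_i\psi+e_i\Db\psi,\psi\rangle .
\]
Note that $|W|\le V$ and that $\nb_i+e_i\Db=\sum_{j\ne i}e_ie_j\nb_j$.

\begin{lemma}\label{ident}
If $\psi$ is admissible, then $W$ is tangent to $\Sigma$ and
\begin{align}
\dv N&=|\nb\psi|^2-|\Db\psi|^2+\tfrac12\big(\rho V-J(W)\big)&&\text{on }M,\label{in}\\
N(\nu)&=\tfrac12\big(HV-\pi(\nu,W)\big)&&\text{on }\Sigma.\label{bd}
\end{align}
\end{lemma}

\begin{proof}
We have $N=N^0-\frac12\pi(W,\cdot)$, where $N^0$ is defined like $N$ but with $\nabla$ and $\mathcal D$. The Lichnerowicz formula $\mathcal D^2=\nabla^*\nabla+\frac14R_g$ gives $\dv N^0=|\nabla\psi|^2-|\mathcal D\psi|^2+\frac14R_gV$. Expanding the squares,
\[
|\nb\psi|^2-|\Db\psi|^2=|\nabla\psi|^2-|\mathcal D\psi|^2-\tfrac12\pi_{ij}\nabla_iW_j+\tfrac14\big(|h|^2-(\tr h)^2\big)V,
\]
and \eqref{in} follows. On $\Sigma$, the operator $Q$ anticommutes with $e_0\nu$, so $W$ is tangent. Also $N^0(\nu)=\re\langle\Xi,\psi\rangle$ with $\Xi=\nu e_A\nabla_A\psi$. Since $Q$ anticommutes with $\nu e_A$ and $e_A(\nabla_A\nu)=H$ as a Clifford product, differentiating $Q\psi=\lambda\psi$ gives
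\[
(Q+\lambda)\Xi=\nu e_A(\lambda-Q)\nabla_A\psi=\nu e_A(\nabla_AQ)\psi=HQ\psi .
\]
Pairing with $\psi$ yields $2\langle\Xi,\psi\rangle=HV$, which proves \eqref{bd}.
\end{proof}

By the DECs, both brackets in \eqref{in} and \eqref{bd} are nonnegative. Let $\Omega_r$ be the compact region cut off by $S^{n-1}_{r,+}$, and $\Phi_r(\psi)$ the outward flux of $N$ through this hemisphere. Then every admissible $\psi$ satisfies
\begin{equation}\label{witten}
\int_{\Omega_r}\big(|\nb\psi|^2-|\Db\psi|^2\big)\le\Phi_r(\psi).
\end{equation}
In particular, $\|\nb\xi\|\le\|\Db\xi\|$ for $\xi\in\mathcal A_{\pm1}$.

\begin{proposition}\label{dense}
For either sign $\lambda$, the space $\Db\mathcal A_\lambda$ is dense in $L^2(\mathbb S)$.
\end{proposition}

\begin{proof}
Let $\eta\in L^2$ be orthogonal to $\Db\mathcal A_\lambda$. For a real $\chi\in C^\infty_c(M)$, the spinors $\zeta=\chi\eta$ and $G=(\nabla\chi)\eta$ satisfy
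\begin{equation}\label{weak}
(\Db\xi,\zeta)=(\xi,G)\qquad\text{for all }\xi\in\mathcal A_\lambda .
\end{equation}
We claim that there are $\zeta_k\in\mathcal A_{-\lambda}$ with $\zeta_k\to\zeta$ and $\Db\zeta_k\to G$ in $L^2$.

By a partition of unity we may take $\chi$ supported in a small chart. We treat a boundary chart; in an interior one the same argument applies with mollification in all variables. Use Fermi coordinates and a frame with $e_n=\partial_n$, and absorb $(\det g)^{1/4}$ into the spinors. Then the measure is Lebesgue's, $e_n$ and $Q$ are constant matrices, and $\Db=e_n\partial_n+\mathcal T$, where $\mathcal T$ is formally self-adjoint and differentiates only in $x_1,\dots,x_{n-1}$. Let $K_\epsilon$ be an even mollifier in these variables. It preserves the boundary condition and commutes with $e_n\partial_n$. So \eqref{weak} also holds for
\[
\zeta_\epsilon=K_\epsilon\zeta,\qquad G_\epsilon=K_\epsilon G+[\mathcal T,K_\epsilon]\zeta .
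\]
Friedrichs' lemma \cite{F} says that $[\mathcal T,K_\epsilon]\zeta\to0$ in $L^2$ for every compactly supported $\zeta\in L^2$, so $G_\epsilon\to G$. The tangential derivatives of $\zeta_\epsilon$ are in $L^2$, and so is the normal one, because $\Db\zeta_\epsilon=G_\epsilon$. Thus $\zeta_\epsilon\in H^1$. Comparing \eqref{weak} with \eqref{green}, we see that its component in the $\lambda$-eigenspace of $Q$ has zero trace. Hence $\zeta_\epsilon$ is an $H^1$ limit of elements of $\mathcal A_{-\lambda}$, and the claim follows.

Since $\|\nb\zeta_k\|\le\|\Db\zeta_k\|$, we obtain $\|\nb(\chi\eta)\|\le\sup|\nabla\chi|\,\|\eta\|$. Taking cut-offs which exhaust $M$ with $\sup|\nabla\chi|\to0$, we find that $\eta$ is parallel. The length of a nonzero parallel spinor is bounded away from zero on the end, so $\eta\in L^2$ forces $\eta=0$.
\end{proof}

\section{The asymptotically flat case}\label{flat}

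On the end, apply the Gram-Schmidt process to $\partial_1,\dots,\partial_n$. The resulting frame $e_i=\partial_i+c_{ij}\partial_j$ has $e_n=\nu$ on $\Sigma$, and
\begin{equation}\label{frame}
c_{An}=0,\qquad c=O(r^{-\tau}),\qquad c_{ij}+c_{ji}=-f_{ij}+O(r^{-2\tau}),
\end{equation}
with the corresponding bounds on first derivatives. The end is simply connected, so this frame trivializes $\mathbb S$ there. The operators $e_0,e_i$ become constant matrices $\gamma_0,\gamma_i$ on a Hermitian space $\Delta$. Let $u\in\Delta$ satisfy ${\rm i}\gamma_nu=\lambda u$, and let $\phi$ be $u$ times a cut-off function supported in the end and equal to $1$ near infinity. Then $\phi$ is admissible, and $\nb\phi=O(r^{-\tau-1})$ belongs to $L^2$.

\begin{lemma}\label{flux}
As $r\to\infty$, we have $4\Phi_r(\phi)\to m(u):=E|u|^2-P_A\langle\gamma_0\gamma_Au,u\rangle$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(r^{-2\tau-1})$; such errors do not affect the limit. Near infinity,
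\begin{equation}\label{dphi}
\nb_j\phi=\tfrac14\omega_{jkl}\gamma_k\gamma_l\phi-\tfrac12h_{jk}\gamma_0\gamma_k\phi,
\end{equation}
where $\omega_{jkl}=g(\nabla_{e_j}e_k,e_l)$ satisfies
\begin{equation}\label{omega}
\omega_{jkl}\approx\partial_jc_{kl}+\tfrac12(\partial_jf_{kl}+\partial_kf_{jl}-\partial_lf_{jk}).
\end{equation}
Let $T$ be the totally skew tensor with $T_{ijkl}=\langle\gamma_i\gamma_j\gamma_k\gamma_l\phi,\phi\rangle$ for distinct indices. A product of two distinct $\gamma_i$ is skew-Hermitian and does not contribute to $N$. Hence
\begin{align*}
4N_i&=2V\omega_{jji}+T_{ijkl}\omega_{jkl}-2\pi_{ij}W_j\\
&\approx V(\partial_jf_{ij}-\partial_if_{jj})-2\pi_{ij}W_j+\partial_jB_{ij},
\end{align*}
where $B_{ij}=V(c_{ji}-c_{ij})+T_{ijkl}c_{kl}$. As $B$ is skew, Stokes' theorem gives
\[
\int_{S^{n-1}_{r,+}}\partial_jB_{ij}\,\mu_i=\int_{S^{n-2}_r}B_{nA}\mu_A .
\]
The constants $W_n$ and $T_{nAkl}$ vanish, because the matrices defining them anticommute with $Q$. So $B_{nA}=Vf_{nA}+O(r^{-2\tau})$ by \eqref{frame}, and the lemma follows.
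\end{proof}

\begin{proposition}\label{key}
We have $m(u)\ge0$. If $m(u)=0$, there is an admissible parallel spinor $\psi=\phi+O(r^{-\tau})$ with sign $\lambda$.
\end{proposition}

\begin{proof}
By Proposition \ref{dense} there are $\xi_k\in\mathcal A_\lambda$ such that $\psi_k=\phi+\xi_k$ satisfies $\|\Db\psi_k\|\to0$. Since $\psi_k=\phi$ near infinity, \eqref{witten} and Lemma \ref{flux} give
\[
\|\nb\psi_k\|^2\le\tfrac14m(u)+\|\Db\psi_k\|^2 .
\]
Thus $m(u)\ge0$, and if $m(u)=0$ then $\|\nb\psi_k\|\to0$.

Assume the latter. Integrating along the ray from a point $x$ of the end to infinity, with $\Pi$ denoting parallel transport back to $x$, we have
\begin{equation}\label{ray}
\xi_k(x)=\int_{r(x)}^\infty\Pi\,\nb_{\partial_r}\phi\,dr-\int_{r(x)}^\infty\Pi\,\nb_{\partial_r}\psi_k\,dr .
\end{equation}
The first term is independent of $k$ and is $O(r^{-\tau})$. By the Cauchy-Schwarz inequality and $n\ge3$, the square of the second is at most $C\int|\nb\psi_k|^2r^{n-1}dr$. Integrating over the directions, we see that the second term tends to zero in $L^2_{\rm loc}$ on the end.

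Fix a small ball $U$ in the end. For large $r$ we have the Poincar\'e inequality
\[
\|\xi\|_{H^1(\Omega_r)}\le C_r\big(\|\nb\xi\|_{L^2(\Omega_r)}+\|\xi\|_{L^2(U)}\big),
\]
by Rellich's theorem, since a parallel spinor vanishing on $U$ is zero. Hence $\psi_k$ converges in each $H^1(\Omega_r)$. The limit is parallel, and therefore smooth. It satisfies the boundary condition, and \eqref{ray} gives its asymptotics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Rotate $x_1,\dots,x_{n-1}$ so that $P=(|P|,0,\dots,0)$. The Hermitian involution $\gamma_0\gamma_1$ anticommutes with $\gamma_0$, so it has the eigenvalue $1$, and it commutes with ${\rm i}\gamma_n$. We may therefore choose a unit vector $u$ as above with $\gamma_0\gamma_1u=u$. Then $E-|P|=m(u)\ge0$.

(b) If $E=|P|$, let $\psi$ be the parallel spinor attached to this $u$. Since $\gamma_0\gamma_j$ anticommutes with $\gamma_0\gamma_1$ for $j\ne1$, we have $W=\partial_1+O(r^{-\tau})$. The equation $\nabla_i\psi=\frac12h_{ij}e_0e_j\psi$ gives
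\[
dV=h(W,\cdot),\qquad\nabla W=Vh .
\]
Thus $h(W,\cdot)$ is closed and $\partial W=O(r^{-\tau-1})$. As $N=0$, Lemma \ref{ident} gives $J(W)=\rho V$ and $\pi(\nu,W)=HV$. By the DECs and $|W|\le V$, both are equality cases of the Cauchy-Schwarz inequality. So $J$ and $\pi(\nu,\cdot)|_{T\Sigma}$ are multiples of $W$ for large $r$. Proposition \ref{cyl} now yields $E=P_1=0$.

(c) If $E=0$, then $P=0$ by (a). Apply Proposition \ref{key} to a basis of eigenvectors of ${\rm i}\gamma_n$. The resulting parallel spinors are independent near infinity, hence everywhere. They give a trivialization of $\mathbb S$ in which $\nb=d$ and $Q$ is a single constant matrix along all of $\Sigma$.

Regard $\mathbb E=\R e_0\oplus TM$ as a real subbundle of $\operatorname{End}\mathbb S$, with the Lorentzian metric given by $Z^2=-\langle Z,Z\rangle$. Taking commutators with $\nb$, we find
\begin{equation}\label{gauss}
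\nb_Xe_0=h(X,\cdot),\qquad\nb_XY=\nabla_XY+h(X,Y)e_0 .
\end{equation}
So $\mathbb E$ is parallel, that is, a fixed space of matrices. Since $\nu=-{\rm i}Q$ is constant, we can identify this space with $\mathbb L^{n,1}$ so that $e_0$ is future directed and $\nu=\partial_{x_n}$ on $\Sigma$. The inclusion $TM\subset\mathbb E$ becomes an $\mathbb L^{n,1}$-valued $1$-form $\theta=(\theta^0,\dots,\theta^n)$. It is closed by \eqref{gauss}. It is bounded, since our spinors tend to a basis of $\Delta$ at infinity. Therefore
\[
\hat g=\theta^i\otimes\theta^i=g+\theta^0\otimes\theta^0
\]
satisfies $g\le\hat g\le Cg$. Local primitives of $(\theta^1,\dots,\theta^n)$ are Euclidean charts for $\hat g$, in which $M$ is given near $\Sigma$ by $x_n\ge{\rm const}$.

The double of $(M,\hat g)$ is thus a complete flat manifold $\R^n/\Gamma$ with Euclidean volume growth. This forces $\Gamma$ to be finite, hence to have a fixed point, hence to be trivial. The fixed set $\Sigma$ of the doubling isometry is then a hyperplane, and $(M,\hat g)$ is a half-space. Consequently $\theta=dF$, where $(F^1,\dots,F^n)$ may be taken to be a diffeomorphism onto $\R^n_+$. So $F$ embeds $(M,g)$ isometrically in $\mathbb L^{n,1}_+$ as a graph, with $F(\Sigma)\subset\partial\mathbb L^{n,1}_+$. Its unit normal is $e_0$, and its second fundamental form is $h$ by \eqref{gauss}. The identity $dF(\nu)=\partial_{x_n}$ is the required orthogonality. Finally, for $X\in T\Sigma$,
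\[
0=\nb_X\nu=\nabla_X\nu+h(X,\nu)e_0,
\]
so $\Sigma$ is totally geodesic in $M$ and $h(X,\nu)=0$.
\end{proof}

\section{The asymptotically hyperbolic case}\label{hyp}

We prove Theorem \ref{mainhyp} by going through the same steps.

\subsection*{The identities and the range}
Double $\mathbb S$ once more to obtain a second $\nabla$-parallel Hermitian involution $e_*$, which anticommutes with $e_0$ and with $TM$. Now set
\[
\nb_i=\nabla_i-\tfrac12h_{ij}e_0e_j-\tfrac12e_*e_i,\qquad\Db=e_i\nb_i,\qquad Q=e_0\nu .
\]
The new term is the old one with $(e_0,h)$ replaced by $(e_*,g)$. The mixed terms in $|\nb\psi|^2$ and $|\Db\psi|^2$ are multiples of $\re\langle e_*e_0\psi,\psi\rangle=0$. So \eqref{in} holds with $\rho+\frac{n(n-1)}2$ in place of $\rho$. The involution $Q$ anticommutes with $\nu$, $\nu e_A$, $e_0e_A$ and $e_*\nu$. Thus admissible spinors now have $W=\lambda V\nu$ on $\Sigma$, the new term does not contribute to $N(\nu)$, and the proof of \eqref{bd} is unchanged. The DECs again give \eqref{witten}.

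A parallel spinor satisfies $|dV|\le(1+|h|)V$. Hence radial parallel transport between radii $r\le r'$, in either direction, has norm at most $C(r'/r)^{1/2}$. The radial volume element is comparable to $r^{n-2}dr$, so no nonzero parallel spinor is in $L^2$. Proposition \ref{dense} follows as before. The only difference is that $\zeta_k\in\mathcal A_\lambda$, because $\nu$ now exchanges the eigenspaces of $Q$.

\subsection*{The flux}
Let $e_i=\varepsilon_i+c_{ij}\varepsilon_j$ be the Gram-Schmidt frame of $\varepsilon_i=\frac12(1-|z|^2)\partial_{z_i}$. Then \eqref{frame} holds with $\kappa$ in place of $\tau$, and $\nabla^bc=O(r^{-\kappa})$. We use the two frames to identify the spinor bundles of $g$ and $b$, and write $\gamma_*$ for the matrix of $e_*$. For $u$ with $\gamma_0\gamma_nu=\lambda u$, let
\[
\phi=(1-|z|^2)^{-1/2}(1+z_i\gamma_*\gamma_i)u,
\]
cut off as before. These are the Killing spinors of \cite{Ba} in our notation, and they are admissible. From $\nabla^b_j=\varepsilon_j-\frac12(z_k\gamma_j\gamma_k+z_j)$, where $\varepsilon_j$ acts as a derivative, one gets $\nabla^b_j\phi=\frac12\gamma_*\gamma_j\phi$. Moreover
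\[
V=|u|^2V_{(0)}+\langle\gamma_*\gamma_Au,u\rangle V_{(A)}\in\mathcal N,\qquad V_j:=\nabla^b_jV=\langle\gamma_*\gamma_j\phi,\phi\rangle .
\]
The tensor $\nabla^b_kW_j=\re\langle\gamma_0\gamma_j\gamma_*\gamma_k\phi,\phi\rangle$ is skew, so $W_j\varepsilon_j$ is a Killing field of $b$. Its boundary values show that it equals $\lambda W_V$.

In the proof of Lemma \ref{flux}, let $\omega$ now be the difference of the connection forms of the two frames, and let $\approx$ allow errors $O(r^{1-2\kappa})$ in $N$. Then \eqref{omega} holds up to $O(r^{-2\kappa})$, with $\nabla^b$ in place of $\partial$. Formula \eqref{dphi} acquires the term $\frac12c_{jk}\gamma_*\gamma_k\phi$, so $\nb\phi=O(r^{1/2-\kappa})\in L^2$. For distinct $i,j,k$ the matrix $\gamma_*\gamma_i\gamma_j\gamma_k$ is skew-Hermitian. It follows that $\nabla^b_jT_{ijkl}=0$, and that the new term adds to $4N_i$ the quantity
\[
2(c_{ji}V_j-c_{jj}V_i)\approx f_{jj}V_i-f_{ij}V_j+(c_{ji}-c_{ij})V_j .
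\]
Therefore $4N_i\approx\mathbb U_i-2\pi_{ij}W_j+\nabla^b_jB_{ij}$, with $B$ defined as before. Again $T_{nAkl}=0$ on $\Sigma$, and we obtain
\[
4\Phi_r(\phi)\to m(u):=\m(V,-\lambda W_V).
\]

\subsection*{The inequality}
The proof of Proposition \ref{key} now applies. By the bound on parallel transport, the first term in \eqref{ray} is $O(r^{1/2-\kappa})$, and the square of the second is at most $C\int|\nb\psi_k|^2r^{n-2}dr$. Thus $m(u)\ge0$, and if $m(u)=0$ there is an admissible parallel spinor $\psi=\phi+O(r^{1/2-\kappa})$.

For a unit vector $v\in\R^{n-1}$, the involutions $v_A\gamma_*\gamma_A$ and $\gamma_0\gamma_n$ commute. All four pairs of eigenvalues occur, as one sees by applying $\gamma_*$ and $\gamma_0$ to a common eigenvector. So for either $\lambda$ we can arrange $V=V_{(0)}+v_AV_{(A)}$. This proves $\m(V,\pm W_V)\ge0$ for future null $V$, and by convexity for all future causal $V$.

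\subsection*{Rigidity}
Let $\m=0$. Since $|\phi|\ge Cr^{-1/2}|u|$ near infinity with $C>0$, and $\kappa>1$, a basis of eigenvectors of $\gamma_0\gamma_n$ gives independent parallel spinors. They trivialize $\mathbb S$, with $Q$ constant along $\Sigma$. In $\mathbb E=\R e_*\oplus\R e_0\oplus TM\subset\operatorname{End}\mathbb S$ we have
\[
\nb_Xe_*=X,\quad\nb_Xe_0=h(X,\cdot),\quad\nb_XY=\nabla_XY+h(X,Y)e_0+g(X,Y)e_* .
\]
Hence $\mathbb E$ is a fixed space $\R^{n,2}$. The map $F=e_*$ is an isometric immersion of $M$ in the quadric $\langle F,F\rangle=-1$, with normal $e_0$ and second fundamental form $h$. The plane spanned by $e_0$ and $\nu$ consists of the elements of $\mathbb E$ anticommuting with $Q$, so it is constant along $\Sigma$. Therefore $\Sigma$ is totally geodesic in $M$ and in the quadric.

Choose orthonormal coordinates $(x_{-1},x_0,y_1,\dots,y_n)$, the first two timelike, such that $e_0=\partial_{x_{-1}}$, $\nu=\partial_{y_n}$ and $x_0\circ F>0$ at one point of $\Sigma$. Then $y_n\circ F=0$ on all of $\Sigma$. Writing $x_0+{\rm i}x_{-1}=\sqrt{1+|y|^2}\,e^{{\rm i}t}$, the metric of the quadric is $-(1+|y|^2)dt^2+b$, where $y$ is a global chart of $\mathbb H^n$. So $p=y\circ F$ satisfies $p^*b\ge g$. By reflection in $\{y_n=0\}$, the map $p$ extends to a local isometry from the double of $(M,p^*b)$ to $\mathbb H^n$. The double is complete, so the extension is a covering, hence a diffeomorphism. Thus $p$ maps $M$ diffeomorphically onto $\mathbb H^n_+$, and $F$ lifts to an embedding of $M$ as a graph in ${\rm AdS}^{n,1}_+$. This proves Theorem \ref{mainhyp}.\qed

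\end{document}
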